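# A short time-dependent proof of the Richard–Tiedra de Aldecoa formula for the wave operators in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa proved that the wave operator of $-\Delta+V$ in $\mathbb R^3$ equals $1+R(A)(S-1)$ up to a compact operator when $|V(x)|\le C(1+|x|)^{-\sigma}$ with $\sigma>7$. Here $S$ is the scattering operator and $R(A)$ is an explicit function of the generator of dilations. We give a short proof based on Duhamel's formula, one identity for the free evolution, and Cauchy's theorem. It uses no resolvent and no spectral information about $-\Delta+V$. The proof works for every $\sigma>2$, and we show that the formula can fail for $\sigma=2$.

## 1. Introduction

We work in $L^2=L^2(\mathbb R^3)$, with the inner product linear in the second argument and $\hat f(\xi)=(2\pi)^{-3/2}\int e^{-i\xi\cdot x}f(x)\,dx$. Let $H_0=-\Delta$ and $H=H_0+V$, where $V$ is real and measurable, and
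$$
|V(x)|\le C_V(1+|x|)^{-\sigma}\quad\text{for a.e. }x. \tag{1}
$$
The wave operators and the scattering operator are
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S=W_+^*W_- .
$$
Let $A$ be the generator of dilations, $(e^{i\tau A}f)(x)=e^{3\tau/2}f(e^\tau x)$, and let
$$
R(\nu)=\frac12\Big(1+\tanh(\pi\nu)-\frac{i}{\cosh(\pi\nu)}\Big)=\frac1{1+ie^{-\pi\nu}},\qquad \nu\in\mathbb R .
$$

**Theorem 1.** *Assume (1) with $\sigma>2$. Then*
$$
W_-=1+R(A)(S-1)+K,\qquad W_+=1+\big(1-R(A)\big)(S^*-1)+K', \tag{2}
$$
*where $K$ and $K'$ are compact. Moreover $\|K\|=\|K'\|\le c_\sigma C_V$, where $c_\sigma$ depends only on $\sigma$.*

No symmetry of $V$ is assumed, and $H$ may have an eigenvalue or a resonance at zero energy.

### Previous results

Kellendonk and Richard [KR] proposed a formula of this type as the basis of a topological Levinson theorem, but had to assume that the remainder is compact. Richard and Tiedra de Aldecoa [RT, Theorem 1.1] proved (2) for $\sigma>7$. Their proof uses:

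- the stationary formulas for $W_-$ and $S$, asymptotic completeness, and the limiting absorption principle with uniform high-energy bounds;
- the zero-energy expansions of Jensen and Kato [JK], together with a cancellation in their most singular term;
- an interchange of limits in a singular integral, which is where $\sigma>7$ is needed;
- an operator-valued extension of Cordes' theorem on compact commutators.

Alexander and Rennie [AR] extended this method to other dimensions. Their statement lists $\sigma>5$ in dimension three, a case for which they refer to [RT]. Inoue [I] reached $\sigma>2$ on the half-line, which corresponds to radial functions and a radial potential, by iterating the Volterra equation for the Jost solution. For general potentials in $\mathbb R^3$, I know of no proof other than the stationary one.

### What is new

The main contribution is the proof in Sections 2–4, which needs none of the ingredients listed above. Its only input from scattering theory is the existence of $W_\pm$. It makes no distinction between low and high energies, or between regular and exceptional thresholds. The intermediate stationary factorization of $W_--1$ in [RT] is bypassed rather than reproved.

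To my knowledge, the range $\sigma>2$ for general potentials, the bound on $\|K\|$, and the formula (10) for $K$ are also new. Section 5, which is not needed for Theorem 1, shows that $\sigma=2$ cannot be allowed.

### The idea and its sources

Let $\chi(t)=1$ for $t<0$ and $\chi(t)=0$ for $t>0$. Duhamel's formula gives
$$
K=-i\int_{\mathbb R}\big(\chi(t)-R(A)\big)e^{itH_0}\,V\,W_-e^{-itH_0}\,dt .
$$
Splitting into incoming and outgoing parts to obtain compactness is the method of Enss [E], in the form given to it by Mourre [M] and Perry [P] using $A$. Analytic cutoffs in $A$ appear in the work of Soffer [S], and complex dilations go back to Aguilar and Combes [AC]. Soffer and Wu [SW] use analytic cutoffs to prove compactness of similar integrals in dimensions at least five, and in dimension three away from zero energy.

In dimension three with no energy cutoff, the integrand generally decays only like $|t|^{-3/4}$. The new observation is that its non-integrable part has rank one and, for this particular function $R$, extends holomorphically to the lower half-plane in $t$. That part therefore integrates to zero.

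## 2. An identity for the free evolution

All complex powers are principal. For $\nu\in\mathbb R$ put $b=\frac34+\frac{i\nu}2$, and let $B=\frac34+\frac{iA}{2}$. Since $e^{2\pi ib}=-ie^{-\pi\nu}$, we have $R(\nu)=(1-e^{2\pi ib})^{-1}$. Hence
$$
-R(\nu)=\frac{e^{-i\pi b}}{2i\sin\pi b},\qquad 1-R(\nu)=\frac{e^{i\pi b}}{2i\sin\pi b}.
$$
For $\pm t>0$ we have $e^{\mp i\pi b}(-it)^{-b}=(it)^{-b}$. The two signs of $t$ therefore lead to the same expression:
$$
\big(\chi(t)-R(\nu)\big)(-it)^{-b}=\frac{(it)^{-b}}{2i\sin\pi b}=:m_t(\nu),\qquad t\in\mathbb R\setminus\{0\}. \tag{3}
$$

The function $m_t(\nu)$ is holomorphic in $t$ on $D=\mathbb C\setminus i[0,\infty)$. For $t\in D$,
$$
|(it)^{-b}|\le |t|^{-3/4}e^{\pi|\nu|/2},\qquad |2\sin\pi b|^2=2\cosh\pi\nu\ge e^{\pi|\nu|}.
$$
Thus $M(t):=m_t(A)$ satisfies
$$
\|M(t)\|\le|t|^{-3/4},\qquad t\in D. \tag{4}
$$
By the spectral theorem and this bound, $M(t)$ is strongly continuous and weakly holomorphic on $D$.

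For compactly supported $g\in L^2$ and $z\in\mathbb C\setminus(-\infty,0]$, define $G_zg$ by
$$
\widehat{G_zg}(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2}\int e^{-i\xi\cdot x/\sqrt z}\,g(x)\,dx .
$$
The integral grows at most exponentially in $|\xi|$, locally uniformly in $z$. So $z\mapsto G_zg$ is a holomorphic $L^2$-valued function.

**Lemma 2.** *For compactly supported $g\in L^2$ and real $t\neq0$,*
$$
\big(\chi(t)-R(A)\big)e^{itH_0}g=M(t)\,G_{-it}\,g .
$$

*Proof.* For $z>0$, the operator $z^{-B}=z^{-3/4}e^{-i(\ln z)A/2}$ replaces $\hat f(\xi)$ by $\hat f(\sqrt z\,\xi)$. Hence $z^{-B}G_zg$ has Fourier transform $e^{-z|\xi|^2}\hat g(\xi)$. With $P_n=1_{[-n,n]}(A)$, this gives
$$
P_ne^{-zH_0}g=(z^{-B}P_n)\,G_zg,\qquad z>0 .
$$
Since $BP_n$ is bounded, both sides are holomorphic for $\operatorname{Re}z>0$ and continuous for $\operatorname{Re}z\ge0$, $z\ne0$. The identity therefore holds at $z=-it$. Apply $\chi(t)-R(A)$, use (3), and let $n\to\infty$. ∎

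## 3. Removing a rank-one term

Let $\gamma$ be the Gaussian with $\hat\gamma(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2}$. For real $U\in L^2\cap L^\infty$ and real $t\ne0$, define
$$
Q_U(t)f=\big(\chi(t)-R(A)\big)e^{itH_0}Uf-\langle U,f\rangle\,M(t)\gamma . \tag{5}
$$
This operator is linear in $U$ and strongly continuous in $t\neq0$. In particular its norm is measurable in $t$. Since $|R|\le1$ and $|1-R|\le1$, the bound (4) gives
$$
\|Q_U(t)\|\le\|U\|_\infty+|t|^{-3/4}\|\gamma\|_2\,\|U\|_2 . \tag{6}
$$

**Lemma 3.** *Assume (1) with $\sigma>2$. Then $Q_V(t)$ is compact for every real $t\ne0$, and*
$$
\int_{\mathbb R}\|Q_V(t)\|\,dt\le c_\sigma C_V .
$$

*Proof.* In this proof $C$ denotes absolute constants. First let $U$ be supported in $\{|x|\le r\}$, so that $\|U\|_2\le Cr^{3/2}\|U\|_\infty$. Put $\rho=r|t|^{-1/2}$.

By Lemma 2, $Q_U(t)=M(t)E(t)$, where $f\mapsto\widehat{E(t)f}$ has the integral kernel
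$$
(2\pi)^{-3/2}e^{-|\xi|^2}\big(e^{-i\xi\cdot x/\sqrt{-it}}-1\big)U(x).
$$
Since $|e^w-1|\le|w|e^{|w|}$, this kernel is bounded in modulus by
$$
\rho\,|\xi|\,e^{\rho|\xi|-|\xi|^2}\,|U(x)| .
$$
Hence $E(t)$ is Hilbert–Schmidt, and $Q_U(t)$ is compact.

If $\rho\le1$, the same bound gives $\|E(t)\|\le C\rho\|U\|_2$, so $\|Q_U(t)\|\le C\rho^{5/2}\|U\|_\infty$ by (4). If $\rho\ge1$, then (6) gives $\|Q_U(t)\|\le C\rho^{3/2}\|U\|_\infty$. Substituting $t=r^2s$, we obtain
$$
\int_{\mathbb R}\|Q_U(t)\|\,dt\le Cr^2\|U\|_\infty\int_{\mathbb R}\min\big(|s|^{-3/4},|s|^{-5/4}\big)\,ds\le Cr^2\|U\|_\infty . \tag{7}
$$

Now let $V_0=V1_{\{|x|\le1\}}$ and $V_j=V1_{\{2^{j-1}<|x|\le2^j\}}$ for $j\ge1$. Then $\|V_j\|_\infty\le2^{(1-j)\sigma}C_V$, and $\sum_jV_j$ converges to $V$ in both $L^2$ and $L^\infty$. By (6), $Q_V(t)=\sum_jQ_{V_j}(t)$ in norm, so $Q_V(t)$ is compact. By (7),
$$
\int_{\mathbb R}\|Q_V(t)\|\,dt\le C\,2^\sigma C_V\sum_{j\ge0}2^{(2-\sigma)j},
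$$
and the series converges because $\sigma>2$. ∎

## 4. Proof of Theorem 1

The wave operators exist by Cook's argument: $V\in L^2$, and for Schwartz $f$ the derivative of $e^{itH}e^{-itH_0}f$ has norm at most $\|V\|_2(4\pi|t|)^{-3/2}\|f\|_1$, which is integrable at infinity. Their definition gives $W_-^*W_-=1$ and $e^{-itH}W_-=W_-e^{-itH_0}$. Define
$$
K=W_--1-R(A)(S-1).
$$

**Step 1: Duhamel's formula.** Let $\Omega(t)=e^{itH_0}e^{-itH}W_-$. As $t\to\pm\infty$, the operator $e^{itH_0}e^{-itH}$ tends weakly to $W_\pm^*$. Hence $\Omega(T)\to S$ and $\Omega(-T)\to1$ weakly as $T\to\infty$. Also $\Omega(0)=W_-$.

Since $V$ is bounded, for every $f\in L^2$ we have
$$
\frac{d}{dt}\Omega(t)f=-ie^{itH_0}Ve^{-itH}W_-f=-ie^{itH_0}VW_-e^{-itH_0}f .
$$
Therefore
$$
\begin{aligned}
&-i\int_{-T}^T\big(\chi(t)-R(A)\big)e^{itH_0}VW_-e^{-itH_0}f\,dt\\
&\qquad=\big(W_--\Omega(-T)\big)f-R(A)\big(\Omega(T)-\Omega(-T)\big)f,
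\end{aligned}
$$
and the right side tends weakly to $Kf$. Inserting (5) and using Lemma 3, we get, for all $f,g\in L^2$,
$$
\langle g,Kf\rangle=-i\int_{\mathbb R}\langle g,Q_V(t)W_-e^{-itH_0}f\rangle\,dt-i\lim_{T\to\infty}\int_{-T}^TF(t)\,dt, \tag{8}
$$
where
$$
F(t)=\langle g,M(t)\gamma\rangle\,\langle V,W_-e^{-itH_0}f\rangle .
$$

**Step 2: the rank-one term integrates to zero.** Suppose that $\hat f$ has compact support in $\{|\xi|^2\ge a\}$ for some $a>0$. Such $f$ are dense in $L^2$. The function $t\mapsto e^{-itH_0}f$ is then entire, with norm at most $e^{a\operatorname{Im}t}\|f\|$ for $\operatorname{Im}t\le0$. So $F$ is holomorphic on $D$, and by (4),
$$
|F(t)|\le \mathrm{const}\cdot|t|^{-3/4}e^{a\operatorname{Im}t},\qquad \operatorname{Im}t\le0,\ t\ne0 . \tag{9}
$$

Apply Cauchy's theorem to the half-annulus $\{\varepsilon\le|t|\le T,\ \operatorname{Im}t\le0\}$. By (9), the small arc contributes $O(\varepsilon^{1/4})$. Letting $\varepsilon\to0$ and estimating the large arc by (9), we find
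$$
\Big|\int_{-T}^TF(t)\,dt\Big|\le \mathrm{const}\cdot T^{1/4}\int_0^\pi e^{-aT\sin\phi}\,d\phi=O(T^{-3/4}).
$$
Thus the last term of (8) vanishes. By Lemma 3 and density,
$$
Kf=-i\int_{\mathbb R}Q_V(t)\,W_-e^{-itH_0}f\,dt\qquad\text{for all }f\in L^2, \tag{10}
$$
and $\|K\|\le c_\sigma C_V$.

**Step 3: compactness.** Let $f_n\to0$ weakly, with $\|f_n\|\le1$. For each $t\ne0$, compactness of $Q_V(t)$ gives $\|Q_V(t)W_-e^{-itH_0}f_n\|\to0$. These functions of $t$ are dominated by the integrable function $\|Q_V(t)\|$. By (10), $\|Kf_n\|\to0$. Hence $K$ is compact.

**Step 4: time reversal.** Let $Jf=\bar f$. The antiunitary involution $J$ commutes with $H_0$, with $H$ and with dilations. Hence $JW_\pm J=W_\mp$, $JSJ=S^*$ and $JAJ=-A$. Since $\overline{R(-\nu)}=1-R(\nu)$, we also have $JR(A)J=1-R(A)$. Conjugating the first formula in (2) by $J$ gives the second, with $K'=JKJ$. ∎

## 5. The exponent is sharp

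**Proposition 4.** *Let $V(x)=\frac34|x|^{-2}\,1_{\{|x|>1\}}$, which satisfies (1) with $\sigma=2$. Then $K=W_--1-R(A)(S-1)$ is not compact.*

*Proof.* The wave operators exist because $V\in L^2$. On radial functions, $H$ is equivalent to $-d^2/dr^2+V(r)$ on $(0,\infty)$ with a Dirichlet condition at $0$.

We use a standard fact about real potentials in $L^1(0,\infty)$ [Y, Chapter 4], also recalled in [I, Sections 2–3]. For $k>0$, let $\theta(r,k)$ solve $-\theta''+V\theta=k^2\theta$ with $\theta\sim e^{ikr}$ as $r\to\infty$. Then $S$ acts on radial functions as $s(\sqrt{H_0})$, where $s(k)=\overline{\theta(0,k)}/\theta(0,k)$.

For our potential, $\theta$ is given for $r\ge1$ by a Hankel function:
$$
\theta(r,k)=e^{3\pi i/4}\sqrt{\pi kr/2}\;H^{(1)}_1(kr).
$$
As $z\to0$, we have $H_1^{(1)}(z)\sim-2i/(\pi z)$ and $(H_1^{(1)})'(z)\sim2i/(\pi z^2)$. Since $V=0$ on $(0,1)$,
$$
\theta(0,k)=\theta(1,k)\cos k-\theta'(1,k)\frac{\sin k}k\sim\frac32\,e^{i\pi/4}\sqrt{\frac2{\pi k}}\qquad(k\to0).
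$$
Thus $s(k)\to-i$ as $k\to0$.

Take a radial $f\neq0$, put $f_\tau=e^{i\tau A}f$, and let $\tau\to-\infty$. Then $f_\tau\to0$ weakly. Moreover $\hat f_\tau$ concentrates at $\xi=0$, so $\|(S+i)f_\tau\|\to0$. If $K$ were compact, then, since $R(A)$ commutes with dilations,
$$
\|f\|=\lim_{\tau\to-\infty}\|W_-f_\tau\|=\big\|\big(1-(1+i)R(A)\big)f\big\| .
$$
This is impossible, because for every $\nu\in\mathbb R$,
$$
|1-(1+i)R(\nu)|^2=\frac{(1-e^{-\pi\nu})^2}{1+e^{-2\pi\nu}}<1 .
$$
Hence $K$ is not compact. ∎
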